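\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{plain}
\newtheorem*{introexact}{Theorem \ref{thm:exact}}
\newtheorem*{introflats}{Corollary \ref{cor:flats}}
\newtheorem*{introuniversal}{Theorem \ref{thm:universal}}
\newtheorem*{introcones}{Corollary \ref{cor:cones}}
\newtheorem*{introlone}{Corollary \ref{cor:L1}}
\newtheorem*{introlocation}{Theorem \ref{thm:location}}
\newtheorem*{introrank}{Theorem \ref{thm:rank3}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ESC}{\mathcal{ES}_n}
\newcommand{\ES}{\mathcal{ES}_n^1}
\newcommand{\ESthree}{\mathcal{ES}_3^1}
\newcommand{\FS}{\mathcal{FS}_n^1}
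\newcommand{\Out}{\mathrm{Out}(F_n)}
\newcommand{\Lk}{\mathrm{Lk}(\sigma)}
\newcommand{\lcs}{\mathrm{lcs}}
\newcommand{\ed}{\mathrm{ed}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{On the metric spaces contained in the edge splitting complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The edge splitting complex $\ESC$, or separating sphere complex, was once a candidate for a hyperbolic complex on which $\Out$ acts. Sabalka and Savchuk showed that it contains quasiflats of every dimension. We compute distances exactly on a large subset of its 1-skeleton $\ES$: for every $n>2$, a free group of infinite rank with a bi-invariant word metric embeds in $\ES$ with all distances doubled.

It follows that $\ES$ contains isometric grids of every dimension, that every finite metric space embeds in $\ES$ almost isometrically at all large scales, and that every asymptotic cone of $\ES$ contains an isometric copy of every separable metric space. We also show that each quasiflat of dimension at least two stays near the link of a single nonseparating sphere. We deduce that in rank three the passage to large scales cannot be avoided: some locally finite graph has no quasiisometric embedding in $\ESthree$.
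\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $F_n$ is the free group of rank $n>2$ and $\Out$ is its group of outer automorphisms. Much of what is known about the geometry of $\Out$ comes from its actions on complexes modelled on the curve complex of a surface. Several of these are hyperbolic, among them the free splitting complex \cite{HM}, the free factor complex \cite{BF} and the cyclic splitting complex \cite{Mann}. This paper concerns one which is not. Since only distances matter to us, we work with 1-skeletons.

\begin{definition}[$\FS$ and $\ES$]
Let $M$ be the connected sum of $n$ copies of $S^1\times S^2$, so that $\pi_1M=F_n$. The \emph{free splitting graph} $\FS$ has a vertex for each isotopy class of essential spheres in $M$, and an edge for each pair of classes with disjoint representatives. The \emph{edge splitting graph} $\ES$ is the full subgraph on the separating spheres. We write $d$ for the path metric of $\ES$.
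\end{definition}

Equivalently, the vertices of $\FS$ are the one-edge free splittings of $F_n$, and adjacency means having a common refinement \cite{AS}. The vertices of $\ES$ are the conjugacy classes $[A*B]$ of factorizations into two nontrivial free factors.

Kapovich and Lustig \cite{KL} proved that $\ES$ has infinite diameter. Sabalka and Savchuk \cite{SS} proved that it contains a quasiisometrically embedded $\R^m$ for every $m$, so that its asymptotic cones are infinite dimensional. In their 2010 preprint, lattice points at $\ell_1$-distance $k$ are sent to vertices at distance between $k/264-95/88$ and $2k+m$. Hamenst\"adt \cite{Ham} used their construction to find quasiflats of every dimension in the sphere graph of a doubled handlebody of genus at least $4$ with two marked points. These are the strongest embedding results for such graphs that we know of, and the spaces they produce all lie in $\ell_1$. We ask which other metric spaces occur.

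Our answer rests on an exact computation. Let $F_\infty$ be the free group on $x_1,x_2,\dots$. The \emph{power norm} $\|w\|$ is the least $k$ such that $w$ is a product of $k$ conjugates of powers of the $x_i$. It defines a bi-invariant metric $\|u^{-1}w\|$ on $F_\infty$.

\begin{introexact}
For every $n>2$ there is a map $\psi\colon F_\infty\to\ES$ such that $d(\psi(u),\psi(w))=2\|u^{-1}w\|$ for all $u,w\in F_\infty$.
\end{introexact}

The first consequence is that quasiflats can be replaced by isometric copies.

\begin{introflats}
Every countable median graph, with its metric doubled, embeds isometrically in $\ES$. In particular, so does $(2\Z)^m$ with the $\ell_1$-metric, for every $m$.
\end{introflats}

The power norm contains far more than $\ell_1$. At large scales it contains every finite configuration, which gives our main result.

\begin{introuniversal}
Let $n>2$ and let $(X,d_X)$ be a finite metric space.
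\begin{enumerate}
\item For every $\epsilon>0$ and all sufficiently large $\lambda$ there is a map $f\colon X\to\ES$ with $|d(f(y),f(z))-\lambda d_X(y,z)|\le\epsilon\lambda$ for all $y,z\in X$.
\item If $d_X$ is integer valued and the triangle inequality is strict for all triples of distinct points, then $(X,\lambda d_X)$ embeds isometrically in $\ES$ for all sufficiently large even integers $\lambda$.
\end{enumerate}
\end{introuniversal}

\begin{introcones}
Every asymptotic cone of $\ES$ contains an isometric copy of every separable metric space.
\end{introcones}

\begin{introlone}
The graph $\ES$ has no quasiisometric embedding in $L^1$, and hence none in any median graph.
\end{introlone}

Theorems \ref{thm:exact} and \ref{thm:universal} also hold, with the same proofs, for the link in $\FS$ of a nonseparating sphere. This link is the sphere graph with two marked points in genus $n-1$, so we also strengthen the theorem of \cite{Ham} and extend it to every genus at least $2$.

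One would like to remove the rescaling from Theorem \ref{thm:universal}, and so to embed every countable graph quasiisometrically. To study this we first locate all quasiflats. For a nonseparating sphere $\sigma$, let $Y_\sigma\subset\ES$ consist of the boundaries of regular neighborhoods of $\sigma\cup\gamma$, where $\gamma$ is a loop crossing $\sigma$ once. Call an element of a free group \emph{separable} if it lies in a proper free factor.

\begin{introlocation}
Every quasiflat in $\ES$ of dimension at least two lies in a neighborhood of some $Y_\sigma$, whose radius depends only on $n$ and the quasiisometry constants. Each $Y_\sigma$ is bi-Lipschitz equivalent to $F_{n-1}$ with the word metric given by all separable elements.
\end{introlocation}

Combined with Sela's stability theorem, this shows that the stronger form of universality is false.

\begin{introrank}
There are no constants $K,C$ such that every finite connected graph has a $(K,C)$-quasiisometric embedding in $\ESthree$. In particular, some connected locally finite graph has no quasiisometric embedding in $\ESthree$.
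\end{introrank}

We prove Theorem \ref{thm:rank3} only for $n=3$, and we do not know whether it holds for $n>3$. Nor do we know whether strictness is needed in Theorem \ref{thm:universal}(2).

Several of our tools have earlier sources. The idea of bounding distances in $\ES$ by counting subwords whose Whitehead graphs have no cut vertex, with van Kampen diagrams to control conjugation, is due to Sabalka and Savchuk \cite{SS}, although we use none of their estimates. Projections of spheres by surgery are studied in \cite{SS2} and by Hamenst\"adt and Hensel \cite{HH}, who observed the nondegeneracy that we use in Lemma \ref{lem:surgery}. The power norm is a variant of the cancellation norm, into which Brandenbursky, Gal, K\k{e}dra and Marcinkowski \cite{BGKM} embedded trees isometrically and lattices quasiisometrically; see \cite{KLN} for recent work on its asymptotic cones. Cheap shifts were used by Khot and Naor \cite{KN} to show that edit distance does not embed in $L^1$. The recursive lists of rows and separators in Lemma \ref{lem:shift}, and the estimate for rows matched across a separator, appear in the sharp form of that result \cite{OAI}. Here we tune them to prescribe a metric. The proof of Theorem \ref{thm:location} follows familiar lines from relative hyperbolicity \cite{Bow,DS}, and that of Theorem \ref{thm:rank3} uses Kalton's interlacing argument \cite{Kal}.

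The paper is organized as follows. Section \ref{sec:norm} describes the power norm by pictures and by noncrossing partitions. Section \ref{sec:paths} translates paths between vertices of $Y_\sigma$ into products in $F_{n-1}$. In Section \ref{sec:plength} we introduce $p$-length and prove the lower bound behind Theorem \ref{thm:exact}. Section \ref{sec:finite} embeds finite metric spaces in $F_\infty$. The results stated above are proved in Section \ref{sec:geometry}.

\section{Two interpretations of the power norm}\label{sec:norm}

The first interpretation is by pictures, the duals of van Kampen diagrams. Let $W,r_1,\dots,r_k$ be words in a basis of a free group, and let $P$ be a disk with $k$ holes. Following the boundary orientation of $P$, write $W$ along the outer boundary starting from a basepoint, and write $r_l^{-1}$ around the $l$th hole. A \emph{picture} is a system of disjoint arcs in $P$ which pairs off all these letters, joining each letter to an inverse letter.

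A picture defines a map from $P$ to a rose: a thin neighborhood of each arc goes across a petal, and the rest goes to the vertex. Conversely, a map with the given boundary values yields a picture by transversality, once closed curves are discarded. Hence a picture exists if and only if $W$ represents a product of conjugates of $r_1,\dots,r_k$, each used once.

\begin{lemma}\label{lem:bands}
Consider a picture with $k\ge1$ in which $W$ is reduced and each $r_l$ is cyclically reduced. Then $W$ is a concatenation of at most $6k$ subwords, each joined by parallel arcs to an occurrence of its inverse on $\partial P$.
\end{lemma}

\begin{proof}
No arc cuts off a disk missing the basepoint, since an innermost such arc would join adjacent inverse letters. Call two arcs parallel if they are opposite sides of a rectangle in $P$ which misses the basepoint and whose other sides lie in $\partial P$. Keep one arc from each of the $E$ parallelism classes, and cut $P$ along these arcs. The pieces have total Euler characteristic $1-k+E$, so at least $E-k$ of them are disks missing the basepoint. Each such disk has at least three sides on arcs. Thus $3(E-k)\le2E$, or $E\le3k$. Each class meets $\partial P$ in two mutually inverse subwords.
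\end{proof}

The second interpretation is by partitions. Given an expression $w=x_{i_1}^{e_1}\cdots x_{i_m}^{e_m}$, not necessarily reduced, call a partition of $\{1,\dots,m\}$ \emph{admissible} if it is noncrossing and $i_\nu$ is constant on each class. Its \emph{cost} is the number of classes on which the exponents $e_\nu$ have nonzero sum.

\begin{lemma}\label{lem:partition}
Every admissible partition has cost at least $\|w\|$. If all $e_\nu$ are $\pm1$, then some admissible partition has cost $\|w\|$.
\end{lemma}

\begin{proof}
A noncrossing partition has a class which is an interval. Deleting it multiplies $w$ by a conjugate of a power of a generator, and this power is trivial if the exponent sum is zero. The first claim follows by induction.

For the second, take a picture with $\|w\|$ holes labelled by powers of generators. Group the letters of $w$ by the components of the union of the arcs and the holes. This partition is admissible. A component without a hole is a single arc, and its exponent sum is zero.
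\end{proof}

\begin{lemma}\label{lem:additive}
If $u$ and $w$ involve disjoint sets of generators, then $\|uw\|=\|u\|+\|w\|$.
\end{lemma}

\begin{proof}
Split the generators into two sets, one containing those of $u$ and the other those of $w$. A conjugate of a power of a generator survives at most one of the two corresponding retractions. This gives $\|uw\|\ge\|u\|+\|w\|$, and the other inequality is clear.
\end{proof}

\section{Paths between vertices of $Y_\sigma$}\label{sec:paths}

Fix a nonseparating sphere $\sigma$. Write $F_n=H*\la t\ra$, so that $\sigma$ is the HNN extension with vertex group $H\cong F_{n-1}$ and stable letter $t$. For $h\in H$, let $|h|$ be the least number of separable elements of $H$ with product $h$, and put
\[v_h=[H*\la th\ra].\]
Then $Y_\sigma=\{v_h : h\in H\}$. Let $\Lk$ be the full subgraph of $\FS$ on the neighbors of $\sigma$.

Let $M'$ be $M$ cut along $\sigma$, with boundary spheres $\sigma^+$ and $\sigma^-$. The group $H=\pi_1M'$ is elliptic in the tree of a sphere $S\subset M'$ exactly when $S$ cuts off a simply connected piece of $M'$. If $S\in\Lk$, such a piece must contain both $\sigma^\pm$. Thus $Y_\sigma$ is the set of vertices of $\Lk$ in which $H$ is elliptic.

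We use Hatcher's normal form with respect to a maximal sphere system containing $\sigma$ \cite[\S1]{Hat}. Every sphere system can be isotoped into normal form. Isotopic normal spheres are related by a homotopy which stays transverse to $\sigma$ and moves the circles of intersection by an isotopy. A lift of a normal sphere $S\ne\sigma$ to the universal cover meets a lift of $\sigma$ in at most one circle, and if they do meet, all four complementary regions are unbounded. In particular, normal representatives of vertices of $\Lk$ miss $\sigma$, so each edge of $\Lk$ is realized by two disjoint spheres in $M'$. Recall also that homotopic essential spheres in $M$ are isotopic \cite{Lau}.

\begin{lemma}\label{lem:surgery}
Let $\gamma$ be a path of length $\ell$ in $\FS-\sigma$ with endpoints in $\Lk$. Then these endpoints are joined by a path of length at most $3\ell$ in $\Lk$ which meets $Y_\sigma$ only in vertices of $\gamma$.
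\end{lemma}

\begin{proof}
For $S\in\Lk$ put $\pi(S)=\{S\}$. For any other $S\ne\sigma$, put $S$ in normal form and cut it along $\sigma$ into pieces. Let $\pi(S)$ consist of the spheres $D\cup D'$, pushed into $M'$, where $D$ is a piece which is a disk and $D'\subset\sigma$ is a disk bounded by $\partial D$. This set depends only on the vertex $S$.

We claim that the spheres $D\cup D'$ lie in $\Lk-Y_\sigma$. If one does not, then it cuts off a simply connected part of $M'$, and therefore $D$ also cuts off a simply connected part $R$. Say $\partial D\subset\sigma^+$. Then $R$ contains $\sigma^-$, since otherwise it would lift to a bounded complementary region. Any piece of $S$ meeting $\sigma^-$ lies in $R$. As $R$ lifts homeomorphically, such a piece has one boundary circle on $\sigma^-$ and at most one on $\sigma^+$. It is not a disk, for a disk would cut off a simply connected part of $M'$ missing $\sigma^+$, which is impossible as before. So it is an annulus from $\sigma^-$ to $\sigma^+$. Because of $\partial D$, there are now more circles on $\sigma^+$ than on $\sigma^-$. This is absurd, and the claim follows.

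Let $S_1,S_2\ne\sigma$ be adjacent, and put $S_1\cup S_2$ in normal form. If one of them misses $\sigma$, it misses all the spheres assigned to the other. Otherwise, let $D_1\subset S_1$ and $D_2\subset S_2$ be any disk pieces. Their boundaries bound disjoint disks $D_1',D_2'\subset\sigma$, and $D_1\cup D_1'$ is disjoint from $D_2\cup D_2'$. The two spheres obtained from a single disk piece can also be made disjoint. Hence any vertex of $\pi(S_1)$ is joined to any vertex of $\pi(S_2)$ by a path of length at most $3$ in $\pi(S_1)\cup\pi(S_2)$. Apply this to each edge of $\gamma$.
\end{proof}

For $S\in\Lk$, let $\rho(S)$ be the set of $h\in H$ such that $th$ has translation length at most $1$ in the Bass--Serre tree of $S$. Call two nontrivial proper free factors of $H$ \emph{neighbors} if some basis of $H$ meets both of them.

\begin{lemma}\label{lem:rho}
We have $\rho(v_h)=\{h\}$, and $\rho(S)\cap\rho(S')\neq\emptyset$ for adjacent $S,S'\in\Lk$. To each $S\in\Lk-Y_\sigma$ one can assign a factorization $H=A_S*B_S$ into nontrivial factors so that:
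\begin{enumerate}
\item $g^{-1}h\in A_SB_SA_SB_SA_S$ for all $g,h\in\rho(S)$;
\item if $S,S'\in\Lk-Y_\sigma$ are adjacent, then $A_S$ and $A_{S'}$ have a common neighbor.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g\neq h$, the element $tg=(th)(h^{-1}g)$ has translation length $2$ in the tree of $v_h$. So $\rho(v_h)=\{h\}$.

Let $Q$ be $\{S\}$ or an adjacent pair $\{S,S'\}$ in $\Lk$. Remove the open $\sigma$-edges from the Bass--Serre tree of the system $Q\cup\{\sigma\}$, and let $U$ be the component stabilized by $H$. Let $u^\pm\in U$ be the endpoint of the edge joining $U$ to $t^{\pm1}U$. The axis of $th$ enters $U$ at $h^{-1}u^-$ and leaves it at $u^+$. Hence $h\in\rho(S)$ if and only if the segment $[u^-,hu^+]$ contains at most one $S$-edge. Lifting an embedded path in $U/H$ from the image of $u^-$ to that of $u^+$ gives an element of $\rho(S)\cap\rho(S')$.

Take $Q=\{S\}$ with $S\notin Y_\sigma$. Then $U$ is a nontrivial one-edge free splitting of $H$. Let $A_S$ be the stabilizer of $u^+$. It is nontrivial because $H$ has rank at least $2$. If $U/H$ is a segment, let $B_S$ be the stabilizer of a vertex adjacent to $u^+$. If $U/H$ is a loop, let $B_S$ be generated by a stable letter taking $u^+$ to an adjacent vertex. For $g,h\in\rho(S)$ the element $g^{-1}h$ moves $u^+$ by at most $2$, which gives (1).

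For (2), take $Q=\{S,S'\}$. Then $U/H$ is a graph of groups with two edges, based at the image of $u^+$. The group $A_S$ is carried by the component of the basepoint after the $S$-edge is removed, and likewise for $A_{S'}$. If $U/H$ is not a bigon, it has a unique maximal tree. Then $A_S$ and $A_{S'}$ are generated by subsets of one basis, so each is a neighbor of both. If $U/H$ is a bigon, the loop around it generates a free complement of both $A_S$ and $A_{S'}$.
\end{proof}

An \emph{excursion} is a path in $\FS-\sigma$ which joins two distinct vertices of $Y_\sigma$ and has no interior vertex in $Y_\sigma$.

\begin{proposition}\label{prop:excursion}
Suppose that an excursion of length $\ell$ joins $v_g$ to $v_h$. Then $\ell\ge2$, and $g^{-1}h=s_1\cdots s_m$, where $m\le3\ell$ and $s_i\in A_iB_iA_iB_iA_i$ for some factorizations $H=A_i*B_i$ into nontrivial factors such that $A_i$ and $A_{i+1}$ have a common neighbor.
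\end{proposition}

\begin{proof}
By Lemma \ref{lem:rho}, $v_g$ and $v_h$ are not adjacent. Lemma \ref{lem:surgery} gives an embedded path $v_g=S_0,S_1,\dots,S_{m+1}=v_h$ in $\Lk$ with $m\le3\ell$ and no interior vertex in $Y_\sigma$. Choose $h_i\in\rho(S_i)\cap\rho(S_{i+1})$, so that $h_0=g$ and $h_m=h$. Put $s_i=h_{i-1}^{-1}h_i$ and apply Lemma \ref{lem:rho}.
\end{proof}

\begin{corollary}\label{cor:bilip}
We have $d(v_g,v_h)\le2|g^{-1}h|$. If $v_g$ and $v_h$ are joined by a path of length $\ell$ in $\FS-\sigma$, then $|g^{-1}h|\le15\ell$, and so $d(v_g,v_h)\le30\ell$.
\end{corollary}

\begin{proof}
If $H=A*B$ with both factors nontrivial and $s\in A$, then $[\la A,tg\ra*B]$ is adjacent to both $v_g$ and $v_{gs}$. This gives the first claim. (Note that this intermediate vertex lies in $\Lk$.) For the second, make the path embedded, cut it into excursions, and apply Proposition \ref{prop:excursion}.
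\end{proof}

\section{The Notion of $p$-Length}\label{sec:plength}

Proposition \ref{prop:excursion} says more than Corollary \ref{cor:bilip}: the factors $A_i$ move slowly during an excursion. In this section we use this to show that an excursion cannot profit from acting at two distant places in a word.

\subsection{Defining $p$-Length}
Fix a basis $a_1,\dots,a_{n-1}$ of $H$, and let
\[p=a_1^2a_2^2\cdots a_{n-1}^2a_1.\]

\begin{definition}[$p$-length]
A reduced word is \emph{plain} if it has no subword $p^{\pm1}$. The \emph{$p$-length} $|h|_p$ is the least number of plain words with product $h$, and $d_p(g,h)=|g^{-1}h|_p$. For a cyclically reduced word $r$, let $\mu(r)$ be the greatest number of disjoint occurrences of $p^{\pm1}$ in the cyclic word $r$.
\end{definition}

If $r$ is the cyclic reduction of $h$, then $r$ is a concatenation of at most $|h|_p$ plain words. Every occurrence of $p^{\pm1}$ in the cyclic word must cross a junction, so
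\begin{equation}\label{eq:mu}
\mu(r)\le|h|_p.
\end{equation}

The Whitehead graph of a cyclic word has the letters $a_i^{\pm1}$ as vertices, and an edge from $y$ to $z^{-1}$ for each subword $yz$. By a theorem of Whitehead and Stallings \cite{Sta}, the Whitehead graph of a cyclically reduced separable word is disconnected or has a cut vertex. The edges contributed by $p^{\pm1}$ form a cycle through all the vertices. Consequently, \emph{every segment of the axis of a separable element in the Cayley tree of $H$ has a plain label}.

\subsection{Properties of $p$-Length}
For a nontrivial proper free factor $A$ of $H$, let $T_A\subset H$ be the vertex set of its minimal subtree in the Cayley tree.

\begin{lemma}\label{lem:trees}
The set $T_A$ has $d_p$-diameter at most $1$. If $A$ and $B$ are neighbors, then $T_A\cup T_B$ has $d_p$-diameter at most $3$. If $H=A*B$, $o\in T_A$ and $s\in ABABA$, then $d_p(o,so)\le15$.
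\end{lemma}

\begin{proof}
Each segment of the minimal subtree lies on the axis of an element of $A$, which gives the first claim. For the second, let $y\in A$ and $z\in B$ belong to one basis. Either their axes meet, or the bridge between them lies on the axis of the primitive element $yz$ and is plain. For the third, elements of $A$ move $o$ by at most $1$. If $z\in B$ and $o'\in T_B$, then $d_p(o,zo)\le d_p(o,zo')+d_p(o',o)\le6$.
\end{proof}

\begin{proposition}\label{prop:mu}
If an excursion of length $\ell$ joins $v_g$ to $v_h$, then the cyclic reduction $r$ of $g^{-1}h$ satisfies $\mu(r)\le81\ell$.
\end{proposition}

\begin{proof}
Write $s=g^{-1}h=s_1\cdots s_m$ as in Proposition \ref{prop:excursion}, and choose $o_i\in T_{A_i}$. By Lemma \ref{lem:trees}, $d_p(o_i,s_io_i)\le15$ and $d_p(o_i,o_{i+1})\le6$. Telescoping gives $d_p(o_1,so_m)\le21m$, while $d_p(so_m,so_1)\le6m$. Thus $|o_1^{-1}so_1|_p\le27m\le81\ell$, and \eqref{eq:mu} applies.
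\end{proof}

\subsection{Encoding the Power Norm}
Write $a=a_1$ and $b=a_2$, and let $N=168$. For $i\ge1$ and $1\le j\le N$ put
\[m_{i,j}=p\,b\,a^{Ni+j}\,b,\qquad Z_i=m_{i,1}m_{i,2}\cdots m_{i,N}.\]
We call $m_{i,j}^{\pm1}$ a \emph{marker of level $j$}. Define a homomorphism $\Phi\colon F_\infty\to H$ by
\[\Phi(x_i)=b^iZ_i\,a\,Z_i^{-1}b^{-i}.\]

\begin{proposition}\label{prop:decode}
Suppose that $\Phi(w)$ is a product of conjugates of cyclically reduced words $r_1,\dots,r_k$, each used once. Let $\ell_1,\dots,\ell_k\ge2$ satisfy $\mu(r_l)\le81\ell_l$. Then $2\|w\|\le\ell_1+\dots+\ell_k$.
\end{proposition}

\begin{proof}
Put $\Lambda=\sum\ell_l$, so that $k\le\Lambda/2$. We may assume $w\ne1$. Write $w=x_{i_1}^{e_1}\cdots x_{i_m}^{e_m}$ with $e_\nu\ne0$ and $i_\nu\neq i_{\nu+1}$. Then $\Phi(w)$ is represented by the reduced word
\[W=b^{i_1}\,(Z_{i_1}a^{e_1}Z_{i_1}^{-1})\,b^{i_2-i_1}\,(Z_{i_2}a^{e_2}Z_{i_2}^{-1})\cdots(Z_{i_m}a^{e_m}Z_{i_m}^{-1})\,b^{-i_m}.\]
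In particular $k\ge1$. We argue by induction on $k$.

A subword $(ba^qb)^{\pm1}$ with $q>2$ occurs in $W$ only inside the displayed markers, because each $a^{e_\nu}$ is flanked by $b$ and $b^{-1}$. Since $Ni+j$ determines $(i,j)$, the displayed markers are the only occurrences of markers in $W$.

Take a picture for $W,r_1,\dots,r_k$. Call a marker in $W$ \emph{paired} if it is joined by parallel arcs to an inverse marker in $W$. By Lemma \ref{lem:bands}, all but at most $6k$ markers in $W$ are joined by parallel arcs to an occurrence of their inverse on $\partial P$. These occurrences are disjoint and contain $p^{\pm1}$, so at most $\sum\mu(r_l)$ of them lie on the holes. Hence at most $6k+81\Lambda\le84\Lambda$ markers are unpaired. Fix a level $j$ at which the number $\kappa$ of unpaired markers is at most $84\Lambda/N=\Lambda/2$.

The $\nu$th \emph{crown} is the interval of the outer boundary between the two level $j$ markers of the $\nu$th parenthesis. Its label is $Va^{e_\nu}V^{-1}$, where $V=m_{i_\nu,j+1}\cdots m_{i_\nu,N}$. Suppose that the marker after the $\nu$th crown is paired with the marker before the $\nu'$th crown. Then $i_\nu=i_{\nu'}$, and we draw a \emph{chord} from the end of the $\nu$th crown to the start of the $\nu'$th, running beside the arcs which pair these markers. The chords are disjoint from each other and from all arcs.

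The crowns and chords form a disjoint union of circles and $\kappa/2$ intervals. These components define an admissible partition of $\{1,\dots,m\}$. Each circle bounds a disk $\Omega$, possibly containing holes. These disks are pairwise disjoint, since every circle touches the outer boundary. The label of $\partial\Omega$ is $Va^EV^{-1}$ in $H$, where $E$ is the exponent sum of the corresponding class. Thus $E=0$ if $\Omega$ contains no hole. There are two cases.

\emph{Case 1. No disk $\Omega$ contains exactly one hole.} Then at most $k/2$ circles have nonzero exponent sum. By Lemma \ref{lem:partition}, $2\|w\|\le k+\kappa\le\Lambda$.

\emph{Case 2. Some disk $\Omega$ contains exactly one hole, say the $l$th.} Choose $\nu$ in its class, and let $w'$ be obtained from $w$ by replacing $e_\nu$ with $e_\nu-E$. Then $\|w\|\le\|w'\|+1$. Make the same replacement in the label of the $\nu$th crown. The label of $\partial\Omega$ becomes trivial in $H$, so we may fill in the hole and redefine the map to the rose on $\Omega$. This shows that $\Phi(w')$ is a product of conjugates of the other $k-1$ words. By induction, $2\|w\|\le\Lambda-\ell_l+2\le\Lambda$.
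\end{proof}

\section{Finite Metric Spaces in $F_\infty$}\label{sec:finite}

We first compare the power norm with edit distance, and then construct words with prescribed edit distances. For words $u,v$ over a finite alphabet, let $\lcs(u,v)$ be the length of a longest common subsequence. Let $\ed(u,v)$ be the sum of the lengths of $u$ and $v$, minus $2\,\lcs(u,v)$. This is the least number of insertions and deletions turning $u$ into $v$.

\subsection{Edit Distance and the Power Norm}
Fix $L\ge3$. Let $\iota(u)\in F_\infty$ be obtained from $u$ by replacing each letter $c$ with $x_{c,1}\cdots x_{c,L}$, where the $x_{c,j}$ are distinct generators.

\begin{lemma}\label{lem:edit}
We have $(L-2)\,\ed(u,v)\le\|\iota(u)^{-1}\iota(v)\|\le L\,\ed(u,v)$.
\end{lemma}

\begin{proof}
Inserting or deleting a generator is multiplication by an element of norm $1$, which gives the upper bound.

For the lower bound, take an admissible partition of the letters of the unreduced word $\iota(u)^{-1}\iota(v)$ whose cost equals the norm. In each class meeting both halves of this word, select the leftmost letter in each half. Call all unselected letters \emph{spare}, and let $\beta$ be their number. As the partition is noncrossing, the selected letters form a common subsequence of $\iota(u)$ and $\iota(v)$. For each $j$, its letters of the form $x_{c,j}$ give a common subsequence of $u$ and $v$. Hence $\beta\ge L\,\ed(u,v)$.

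Whenever $y<z$ are successive positions of one class in the same half, consider the interval of positions $(y,z]$. It consists of spare letters, and its size is a positive multiple of $L$. Any two of these intervals are nested or disjoint. By induction, one of size $qL$ contains at most $2q-1$ of them, itself included. So there are at most $2\beta/L$ intervals in all.

A spare letter which is not the right end of an interval is the leftmost letter of a class contained in one half. Such a class has nonzero exponent sum. The cost is therefore at least $\beta-2\beta/L\ge(L-2)\,\ed(u,v)$.
\end{proof}

\subsection{Prescribing Edit Distances}
For words of the same length put $\Delta=\ed/2$. This is the number of letters left unmatched in either word by an optimal order-preserving matching of equal letters.

Let $G$ be a finite vector space over $\Z/2\Z$. Call a translation invariant function $D\colon G\times G\to[0,\infty)$ \emph{attainable} if for every $\epsilon>0$ there are $\lambda>0$ and words $W(g)$, $g\in G$, all of the same length, such that
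\begin{equation}\label{eq:attain}
|\Delta(W(g),W(h))-\lambda D(g,h)|\le\epsilon\lambda\qquad\text{for all }g,h\in G.
\end{equation}

\begin{lemma}\label{lem:shift}
If $D$ is attainable, $\theta\in G$ and $c>0$, then
\[D'(g,h)=\min\{D(g,h),\ c+D(g+\theta,h)\}\]
is attainable.
\end{lemma}

\begin{proof}
Take words of length $q$ satisfying \eqref{eq:attain}, a new letter $\#$, and a large integer $T$. Put $k=\lceil c\lambda T\rceil$ and
\[W'(g)=W(g+\theta)\,\#^k\,W(g+2\theta)\,\#^k\cdots W(g+T\theta)\,\#^k.\]
Call $W(g+i\theta)$ the $i$th \emph{row}, and write $\Delta'=\Delta(W'(g),W'(h))$. Matching row $i$ with row $i$, or row $i+1$ with row $i$, shows that
\[\Delta'\le T\lambda(D(g,h)+\epsilon)\qquad\text{and}\qquad\Delta'\le q+k+T\lambda(D(g+\theta,h)+\epsilon).\]
Matching only the letters $\#$ shows that $\Delta'\le Tq$.

Now take an optimal matching. If letters of rows are matched only within rows of the same index, then $\Delta'\ge T\lambda(D(g,h)-\epsilon)$.

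Otherwise a letter of some row $i$ of $W'(g)$ is matched into a row $j\ne i$ of $W'(h)$. On one side of this pair, $W'(g)$ has at least $k$ more letters $\#$ than $W'(h)$. So at least $k$ letters $\#$ of $W'(g)$ are unmatched. Next, a row of $W'(g)$ which is matched into two or more rows leaves an entire separator $\#^k$ of $W'(h)$ unmatched, and different rows leave different separators. There are thus at most $\Delta'/k\le q/(c\lambda)$ such rows. Every other row has at least $\lambda(D_0-\epsilon)$ unmatched letters, where $D_0=\min\{D(g,h),D(g+\theta,h)\}$. Hence
\[\Delta'\ge k+\Bigl(T-\frac{q}{c\lambda}\Bigr)\lambda(D_0-\epsilon).\]
Since $c+D_0\ge D'(g,h)$, these bounds together give $|\Delta'-T\lambda D'(g,h)|\le2\epsilon T\lambda$ for all large $T$.
\end{proof}

For a finite set $X$, let $\mathcal M(X)$ be the set of pseudometrics of the form $\|f(y)^{-1}f(z)\|$ with $f\colon X\to F_\infty$. It is closed under sums. Indeed, we may take $f_1$ and $f_2$ to involve disjoint sets of generators, and then $f_1f_2$ realizes the sum by Lemma \ref{lem:additive} and invariance under conjugation.

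\begin{proposition}\label{prop:finite}
Let $(X,d_X)$ be a finite metric space.
\begin{enumerate}
\item For every $\epsilon>0$ and all large $\lambda$, some element of $\mathcal M(X)$ is within $\epsilon\lambda$ of $\lambda d_X$ on every pair.
\item If $d_X$ is integer valued and satisfies the strict triangle inequality on distinct points, then $\lambda d_X\in\mathcal M(X)$ for all large integers $\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $X$ has at least two points. Let $G$ be the vector space over $\Z/2\Z$ with basis $X$. The function $D$ equal to $\operatorname{diam}X$ on all pairs of distinct elements is attainable, by words of one letter. Apply Lemma \ref{lem:shift} once for each pair $\{y,z\}\subset X$, with $\theta=y+z$ and $c=d_X(y,z)$. The result is the attainable function
\[D^*(g,h)=\min_J\Bigl(\sum_{\{y,z\}\in J}d_X(y,z)+D(g+\partial J,h)\Bigr),\]
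where $J$ runs over all graphs on $X$ and $\partial J\in G$ is the sum of the vertices of odd degree.

Let $g,h\in X$ be distinct. If $\partial J=g+h$, then $J$ contains a path from $g$ to $h$. If not, the last term is $\operatorname{diam}X$. So $D^*(g,h)\ge d_X(g,h)$, and a single edge gives equality. By Lemma \ref{lem:edit} with $L$ large, there are $d_1\in\mathcal M(X)$ and $\lambda_1>0$ with $|d_1-\lambda_1d_X|\le\epsilon\lambda_1/2$. For all large $\lambda$, the multiple $\lfloor\lambda/\lambda_1\rfloor d_1$ proves (1).

For (2), let $\one$ be the metric with all nonzero distances $1$, and let $\one_{yz}$ be obtained from it by making the distance from $y$ to $z$ zero. Both lie in $\mathcal M(X)$, by maps into $\la x_1\ra$. The hypothesis makes $d_X-\frac12\one$ a metric. Take $d_1\in\mathcal M(X)$ within $\epsilon\lambda$ of $\lambda(d_X-\frac12\one)$. Then $e=\lambda d_X-d_1$ is integer valued, and is within $\epsilon\lambda$ of $\lambda/2$ on pairs of distinct points. Let $m$ be its maximum and put $c_{yz}=m-e(y,z)\le2\epsilon\lambda$. Summing over unordered pairs,
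\[e=\sum c_{yz}\one_{yz}+\Bigl(m-\sum c_{yz}\Bigr)\one.\]
If $\epsilon$ is small in terms of $|X|$, all coefficients are nonnegative integers. Hence $\lambda d_X=d_1+e\in\mathcal M(X)$.
\end{proof}

\section{The Geometry of $\ES$}\label{sec:geometry}

\subsection{Distance and the Power Norm}
Define $\psi(w)=v_{\Phi(w)}$.

\begin{theorem}\label{thm:exact}
For all $u,w\in F_\infty$ we have $d(\psi(u),\psi(w))=2\|u^{-1}w\|$. The same formula holds for the path metric of $\Lk$.
\end{theorem}

\begin{proof}
The map $\Phi$ sends conjugates of powers of generators to conjugates of powers of $a$, which are separable. The upper bound thus follows from Corollary \ref{cor:bilip}, by paths lying in both $\ES$ and $\Lk$.

Conversely, take an embedded path in $\FS-\sigma$ from $\psi(u)$ to $\psi(w)$. Its visits $v_{h_0},\dots,v_{h_k}$ to $Y_\sigma$ cut it into excursions, of lengths $\ell_1,\dots,\ell_k$. Then $\Phi(u^{-1}w)$ is the product of the elements $h_{l-1}^{-1}h_l$. By Propositions \ref{prop:excursion} and \ref{prop:mu}, their cyclic reductions satisfy the hypotheses of Proposition \ref{prop:decode}. So the path has length at least $2\|u^{-1}w\|$.
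\end{proof}

\begin{corollary}\label{cor:flats}
Every countable median graph, with its metric doubled, embeds isometrically in $\ES$.
\end{corollary}

\begin{proof}
Using its hyperplanes, such a graph embeds isometrically in the set of finite subsets of $\mathbb N$ with the metric $|I\triangle J|$. Send $I$ to $\prod_{i\in I}x_i$, with the factors in increasing order. The images of $I$ and $J$ differ by $|I\triangle J|$ insertions and deletions, and abelianizing shows that their distance is no smaller.
\end{proof}

\subsection{$\ES$ is Universal at Large Scales}

\begin{theorem}\label{thm:universal}
Let $(X,d_X)$ be a finite metric space.
\begin{enumerate}
\item For every $\epsilon>0$ and all large $\lambda$ there is a map $f\colon X\to\ES$ with $|d(f(y),f(z))-\lambda d_X(y,z)|\le\epsilon\lambda$ for all $y,z\in X$.
\item If $d_X$ is integer valued and satisfies the strict triangle inequality on distinct points, then $(X,\lambda d_X)$ embeds isometrically in $\ES$ for all large even integers $\lambda$.
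\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:finite} at scale $\lambda/2$ and compose with $\psi$.
\end{proof}

\begin{corollary}\label{cor:cones}
Every asymptotic cone of $\ES$, for any basepoints, scaling factors and ultrafilter, contains an isometric copy of every separable metric space.
\end{corollary}

\begin{proof}
Let $o_k$ be the basepoints and $\lambda_k\to\infty$ the scaling factors. Let $y_1,y_2,\dots$ be dense in the given space. By Theorem \ref{thm:universal} there are $m_k\to\infty$ and maps $f_k\colon\{y_1,\dots,y_{m_k}\}\to\ES$ which multiply distances by $\lambda_k$ up to an error $o(\lambda_k)$. Every vertex of $\ES$ is within distance $1$ of a splitting with a cyclic factor, and such splittings form one $\Out$-orbit. So we may translate $f_k$ to achieve $d(f_k(y_1),o_k)\le2$. The ultralimit of the $f_k$ is isometric on the dense set, and it extends because asymptotic cones are complete.
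\end{proof}

\begin{corollary}\label{cor:L1}
The graph $\ES$ has no quasiisometric embedding in $L^1$ or in a median graph.
\end{corollary}

\begin{proof}
Otherwise Theorem \ref{thm:universal} would embed all finite metric spaces in $L^1$ with uniformly bounded distortion. This fails for expander graphs \cite{LLR}.
\end{proof}

\subsection{Where the Quasiflats Lie}
From now on $\sigma$ varies. Every separating sphere $S\in\Lk$ is within distance $1$ of $Y_\sigma$, since some loop crosses $\sigma$ once and misses $S$.

For each edge $e$ of $\FS$, choose a separating sphere $z(e)$ which is equal or adjacent to each endpoint of $e$. If an endpoint is separating, it will do. Otherwise let $\sigma,\tau$ be the endpoints. If $\sigma\cup\tau$ does not separate $M$, use the vertex of $Y_\sigma$ given by a loop missing $\tau$. If it does, tube $\sigma$ and $\tau$ together in one complementary component. The result is separating, and it is essential because $\sigma$ and $\tau$ are not parallel.

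\begin{lemma}\label{lem:triangle}
There is a constant $D=D(n)$ with the following property. If $\gamma,\gamma_1,\gamma_2$ are the sides of a geodesic triangle on three vertices of $\FS$ and $e$ is an edge of $\gamma$, then $d(z(e),z(e'))\le D$ for some edge $e'$ of $\gamma_1\cup\gamma_2$.
\end{lemma}

\begin{proof}
The graph $\FS$ is hyperbolic \cite{HM}. So there is $\delta\ge1$ such that the comparison map from any geodesic triangle to its tripod identifies only points at distance at most $\delta$. This map does not increase distances.

Assume that $e$ is not in $\gamma_1\cup\gamma_2$, and let $c$ be the image of its midpoint in the tripod. Choose $\eta\in\{4\delta,10\delta\}$ differing by at least $3\delta$ from the distance between $c$ and the center of the tripod. There are at most three points of the tripod at distance $\eta$ from $c$, and they are at least $6\delta$ apart. For each of them, replace the part of the triangle lying beyond it with a geodesic \emph{shortcut} of length at most $\delta$.

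The shortcuts are disjoint from each other and from $e$, and none meets $\gamma$ on both sides of $e$. We obtain a closed path of length at most $63\delta$ which crosses $e$ exactly once. It contains an embedded cycle through $e$. Since $e$ separates the union of $\gamma$ and the shortcuts, this cycle contains an edge $e'$ of $\gamma_1\cup\gamma_2$.

It remains to bound $d(z(e_1),z(e_2))$ for consecutive edges $e_1,e_2$ of the cycle. Let $\sigma$ be their common vertex. If $\sigma$ is separating, the distance is at most $2$. If not, then $z(e_1)$ and $z(e_2)$ are within distance $1$ of vertices of $Y_\sigma$. The rest of the cycle gives a path of length at most $63\delta+2$ in $\FS-\sigma$ between these vertices, so Corollary \ref{cor:bilip} provides the bound.
\end{proof}

\begin{lemma}\label{lem:log}
Let $\alpha$ be a path in $\ES$ of length at most $2^j$, and let $e$ be an edge of a geodesic in $\FS$ with the same endpoints. Then $d(z(e),\alpha)\le Dj+1$.
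\end{lemma}

\begin{proof}
This is clear for $j=0$. In general, cut $\alpha$ into two paths of length at most $2^{j-1}$, apply Lemma \ref{lem:triangle}, and use induction.
\end{proof}

\begin{theorem}\label{thm:location}
Given $K$ and $C$, there is $R=R(n,K,C)$ with the following property. Let $V$ be a normed space of dimension at least two, let $B(s)$ denote its closed ball of radius $s$, and let $0\le s\le\infty$. If $f\colon B(s+R)\to\ES$ is a $(K,C)$-quasiisometric embedding, then $f(B(s))$ lies in the $R$-neighborhood of $Y_\sigma$ for some nonseparating sphere $\sigma$. Moreover, $\frac1{15}|g^{-1}h|\le d(v_g,v_h)\le2|g^{-1}h|$ on $Y_\sigma$.
\end{theorem}

\begin{proof}
The last statement is Corollary \ref{cor:bilip}. Implied constants below depend only on $n$, $K$ and $C$. We take $R=2R_0$ with $R_0$ large.

First let $\sigma\ne\tau$ be nonseparating. Two vertices of $Y_\sigma$ within distance $2\eta$ of $Y_\tau$ are joined through $\tau$ by a path of length at most $4\eta+2$ in $\FS-\sigma$. By Corollary \ref{cor:bilip}, the $\eta$-neighborhoods of $Y_\sigma$ and $Y_\tau$ therefore meet in a set of diameter $O(\eta+1)$.

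Now let $x\in B(s)$ and let $y$ be at distance $R_0$ from $x$. Choose a vector $u$ of norm $R_0$ whose distance from the line $\R(y-x)$ is $R_0$. Consider the segment $[x,y]$ and the polygonal path through $x,x+u,y+u,y$. A point of the second path within distance $\eta<R_0$ of the first is within $\eta$ of $x$ or $y$. The images of both paths lie at bounded Hausdorff distance from paths of length $O(R_0)$ in $\ES$ joining $f(x)$ to $f(y)$.

Let $\gamma$ be a geodesic in $\FS$ from $f(x)$ to $f(y)$. By Lemma \ref{lem:log}, for each edge $e$ of $\gamma$ the vertex $z(e)$ is within $O(\log R_0)$ of both images. It is therefore within $O(\log R_0)$ of $f(x)$ or of $f(y)$. The first alternative holds for the first edge and the second for the last. Since $d(f(x),f(y))\ge R_0/K-C$, there are consecutive edges $e_1,e_2$ with $z(e_1)$ near $f(x)$ and $z(e_2)$ near $f(y)$, and $d(z(e_1),z(e_2))>2$. Their common vertex $\sigma$ must be nonseparating. Both $f(x)$ and $f(y)$ are then within $O(\log R_0)$ of $Y_\sigma$.

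If we move each of $x$ and $y$ by at most $1$ and obtain a sphere $\tau$, then $f(x)$ and $f(y)$ are also within $O(\log R_0)$ of $Y_\tau$. For large $R_0$, the intersection bound above forces $\tau=\sigma$. The set of pairs $(x,y)$ is connected because $\dim V\ge2$. So one sphere $\sigma$ serves for all $x\in B(s)$.
\end{proof}

\subsection{$\ESthree$ is Not Quasiisometrically Universal}
Sela \cite{Sela} proved that free groups are stable. This means that for each first-order formula $\varphi(g,h)$ with parameters in $F_2$, there is an integer $q$ for which no elements $g_1,\dots,g_q,h_1,\dots,h_q\in F_2$ satisfy
\begin{equation}\label{eq:order}
\varphi(g_i,h_j)\iff i\le j.
\end{equation}

\begin{theorem}\label{thm:rank3}
There are no constants $K,C$ such that every finite connected graph has a $(K,C)$-quasiisometric embedding in $\ESthree$. In particular, some connected locally finite graph has no quasiisometric embedding in $\ESthree$.
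\end{theorem}

\begin{proof}
Here $H=\la a,b\ra$, and the separable elements are the powers of primitive elements. By Nielsen's theorem \cite[Theorem 3.9]{MKS}, $y,z$ is a basis if and only if $[y,z]$ is conjugate to $[a,b]^{\pm1}$. An element is separable if and only if it commutes with such a $y$. Hence for each integer $\alpha$, the condition $|g^{-1}h|=\alpha$ is a first-order formula $\varphi_\alpha(g,h)$.

Suppose that all finite connected graphs embed with the same constants. The lattice points in a ball of $\ell_\infty^m$ form such a graph, when points at distance $1$ are joined. So all balls in all the spaces $\ell_\infty^m$ embed uniformly in $\ESthree$. By Theorem \ref{thm:location}, there are then new constants $K,C$ such that all these balls have $(K,C)$-quasiisometric embeddings in $(H,|\cdot|)$.

Fix $k$ with $k/K-C>K+C$. Fix $q$ as in Sela's theorem for all the formulas $\varphi_\alpha$ with $\alpha\le Kk+C$. For a $k$-element set $I\subset\{1,\dots,m\}$, let $y_I\in\ell_\infty^m$ have $j$th coordinate $|I\cap[1,j]|$. Let $g_I\in H$ be its image under an embedding of the ball of radius $k$. The \emph{pattern} of a disjoint pair $(I,J)$ records the order in which the elements of $I$ and $J$ are interleaved.

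Color each set of $2k$ indices by the list, indexed by patterns, of the values $|g_I^{-1}g_J|$ over its splittings into $I$ and $J$. These values are at most $Kk+C$, so the number of colors is bounded independently of $m$. For large $m$, Ramsey's theorem gives a set $E$ of $2k+2q$ indices within which $|g_I^{-1}g_J|$ depends only on the pattern.

If $I$ and $J$ alternate, then $\|y_I-y_J\|_\infty=1$ and the value is at most $K+C$. If all of $I$ precedes $J$, then $\|y_I-y_J\|_\infty=k$ and the value is larger. Hence there are two patterns with different values which differ by exchanging an element of $I$ with an element of $J$ immediately following it. Let $\alpha$ be the value before the exchange. Fix the other $2k-2$ elements in $E$, forming sets $I'$ and $J'$, so that indices $c_1<\dots<c_{2q}$ of $E$ remain in the gap where the exchange occurs. Then
\[g_i=g_{I'\cup\{c_{2i-1}\}},\qquad h_j=g_{J'\cup\{c_{2j}\}}\]
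satisfy \eqref{eq:order} for $\varphi_\alpha$. This contradicts the choice of $q$.

For the last statement, enumerate the finite connected graphs, and attach the $i$th by one of its vertices to the $i$th vertex of a ray. Each of them is isometrically embedded in the resulting locally finite graph.
\end{proof}

\end{document}
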